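# Automatic Structural Search of Entanglement Renormalization with Guaranteed Accuracy for Inhomogeneous XY Chains

Claude

*Autonomous unpublished manuscript*

## Abstract

Tensor networks with entanglement renormalization (ER) can represent non-uniform quantum states compactly if their structure follows the entanglement pattern. The existing structural search, based on local reconnections, has no guarantee on the accuracy it reaches. In this study, we give a deterministic polynomial-time search for the $S=1/2$ XY chain, the main target of that method. For arbitrary couplings and fields on $N$ sites, it returns a planar network of bond dimension two with infidelity per site at most $\varepsilon$ and $O(N\ln(1/\varepsilon))$ tensors. The constant is absolute, and neither a spectral gap nor strong disorder is assumed. We then prove two lower bounds. Any planar structure fixed in advance needs $\Omega(N^2)$ tensors to serve all couplings, even at constant accuracy. For the random XY chain, our tensor count is optimal up to a constant factor among planar networks that represent Slater determinants. All results are analytical.

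## I. Introduction

The entanglement of a disordered ground state varies from place to place and from sample to sample. The strong disorder renormalization group (SDRG) captures this pattern by removing the strongest couplings first [1,2]. Goldsborough and Evenbly [3] used the SDRG ordering to build a disordered counterpart of the multi-scale entanglement renormalization ansatz (MERA) [4]. For tree networks, Hikihara *et al.* [5] optimized the structure by local reconnections.

Watanabe and Ueda [6] extended structural search to tensor networks with ER (ER-TNs). They reconnect pairs of tensors of bond dimension $\chi=2$ according to the variational energy. On random XY chains of 8 and 16 sites, this lowered the energy error and the infidelity per site by about 1–31% on average. Their search can be trapped in local minima. It also leaves open how many tensors a prescribed accuracy requires, and whether a suitable structure can be found efficiently.

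The XY chain is a free-fermion model, for which further constructions exist. Fishman and White [7] build ER networks by rotating nearly pure local modes onto single wires. They found numerically that a size-independent window suffices for a simple gapless chain; see also Ref. [8]. Haegeman *et al.* [9] gave rigorous ER schemes for translation-invariant hopping. Langer *et al.* [10] studied exact and approximate matchgate circuits and determined the optimal gate count for exact preparation, which can be quadratic in $N$.

Rigorous rank bounds for the correlation matrix of a general chain grow with the logarithm of the inverse gap [11]. In the random chain this logarithm is typically of order $\sqrt N$. To our knowledge, no bound linear in $N$ at fixed infidelity per site has been proved for that chain, or for general couplings.

In this study, we replace local reconnection by a global search and prove such a bound for every XY chain. The output uses the same three types of tensors as Ref. [6], and its error is certified before any tensor is computed. The mode-removal step is that of Ref. [7], and the search is a standard interval recursion. Our main contribution is the proof that a structure of optimal order always exists within the reach of this search.

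Section II fixes the setting, and Sec. III describes the algorithm. Section IV gives the accuracy guarantee and the two lower bounds. Section V discusses their scope. The longer proofs are in the appendices. The symbols $C,c,C_0,C_1$ denote positive absolute constants, and $C,c$ may change between occurrences.

## II. Tensor Network States with Entanglement Renormalization

An ER-TN with $\chi=2$ consists of four-leg unitaries $u$, three-leg isometries $v$, and normalized two-leg top tensors $t$. We write $N_{\rm T}$ for the total number of tensors. A network is *planar* if it can be drawn in a disk without crossings, with its physical legs on the boundary in the order of the sites. The binary MERA is an example.

We consider a ring of $N\ge3$ spins,

$$
\mathcal H=\sum_{i=1}^N J_i\left(s_i^{\rm x}s_{i+1}^{\rm x}+s_i^{\rm y}s_{i+1}^{\rm y}\right)+\sum_{i=1}^N B_is_i^{\rm z},
\tag{2.1}
$$

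with arbitrary real $J_i$ and $B_i$. Open chains have $J_N=0$. The target $|\Psi_{\rm gs}\rangle$ is the lowest state in a given magnetization sector, assumed nondegenerate. An *interval* is a set of consecutive sites in $[1,N]$, whereas an *arc* may wrap around the ring. A *cut* is a position between neighboring sites.

By the Jordan–Wigner transformation, the target is the Fermi sea of a real symmetric matrix $h$. Its entries are $h_{i,i+1}=J_i/2$ and $h_{ii}=B_i-\mu$, with a sector-dependent sign on the bond $(N,1)$. We place $\mu$ between the occupied and empty levels. With $G(z)=(h-z)^{-1}$, the correlation matrix is the projector

$$
P=\frac12-\frac1\pi\int_0^\infty \operatorname{Re}G(i\omega)\,d\omega .
\tag{2.2}
$$

For a normalized state $|\Psi\rangle$ with energy $E$, we use the error measures of Ref. [6],

$$
\Delta=\frac{E-E_{\rm gs}}{|E_{\rm gs}|},\qquad
\Delta_{\rm F}=1-e^{-\mathcal L/N},\qquad
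\mathcal L=-\ln|\langle\Psi|\Psi_{\rm gs}\rangle| .
$$

Suppose $|\Psi\rangle$ is a Slater determinant with projector $\tilde P$ and $\mathcal L<\infty$. The overlap is then $\prod_n\cos\theta_n$, where $\theta_n$ are the principal angles between the two Fermi seas. Hence

$$
\|\tilde P-P\|_2^2=2\sum_n\sin^2\theta_n\le4\mathcal L .
\tag{2.3}
$$

Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm, and $\|\cdot\|_1$ will denote the trace norm.

For a set $I$ of sites, let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of the block $P_{I,I^c}$. Define

$$
\tau_I(r)=\sum_{n>r}\sigma_n=\tau_{I^c}(r).
\tag{2.4}
$$

This is the trace-norm distance from $P_{I,I^c}$ to the matrices of rank at most $r$. The full sum $\tau_I(0)$ is also used to control entanglement in Ref. [12].

Since $P^2=P$, the nonzero $\sigma_n$ are the nonzero values of $f(\lambda)=\sqrt{\lambda(1-\lambda)}$ on the eigenvalues of $P_{I,I}$. For $r\le|I|$, Jensen's inequality and Ky Fan's principle give

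$$
\tau_I(r)=\min\sum_{n=1}^{|I|-r}f(\varphi_n^{\mathsf T}P_{I,I}\,\varphi_n),
\tag{2.5}
$$

where the minimum runs over orthonormal families in $\mathbb R^I$. Thus $\tau_I(r)$ is a concave function of $P_{I,I}$. By Eq. (2.4), it is also a concave function of $P_{I^c,I^c}$.

## III. Method

The algorithm is outlined in Table I. A parameter $\Lambda\ge2$ sets the weight of the error relative to the number of tensors.

**Table I.** Global structural search for the ER-TN.

| Step | Procedure |
|---|---|
| 1 | For each proper interval $I$, compute $w(I)=\min_{r\ge1}[r^2+\Lambda\tau_I(r)]$ and a minimizer $r_I$. For $I=[1,N]$, set $w(I)=r_I=0$. |
| 2 | Find the binary tree of intervals, with root $[1,N]$ and single sites as leaves, that minimizes $W=\sum_Iw(I)$. |
| 3 | Visit its nodes, children first. At node $I$, freeze modes until at most $r_I$ active wires remain in $I$. |
| 4 | Read the rotations of step 3 in reverse as an ER-TN. |

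Step 2 is solved exactly by the recursion

$$
W([i,j])=w([i,j])+\min_{i\le l<j}\big\{W([i,l])+W([l+1,j])\big\},
\tag{3.1}
$$

starting from $W(\{i\})=w(\{i\})$.

Step 3 starts from $|\Psi_{\rm gs}\rangle$ with all wires active. Suppose node $I$ has $m>r_I$ active wires. We diagonalize the current correlation matrix on these wires and select the eigenmode $\varphi$ whose eigenvalue $\lambda$ has the smallest $f(\lambda)$. As in Ref. [7], $m-1$ Givens rotations between neighboring active wires move $\varphi$ to the last of them.

We then *freeze* this wire by projecting it onto a definite occupation. The occupied outcome has probability $\lambda$ and gives

$$
P\leftarrow P+\varphi\varphi^{\mathsf T}-P\varphi\varphi^{\mathsf T}P/\lambda .
\tag{3.2}
$$

The empty outcome obeys the same rule with $1-P$ and $1-\lambda$. Among outcomes of nonzero probability, we take the one that minimizes

$$
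\Theta=-\ln p+2\sum_{I'\ {\rm unfinished}}\tau_{I'}(r_{I'}).
\tag{3.3}
$$

Here $p$ is the product of the probabilities of all outcomes chosen so far, and $\tau$ is evaluated in the updated state. Frozen modes keep their original support, so $\tau_{I'}$ always refers to the original sites.

In step 4, Jordan–Wigner strings pass only over frozen wires and reduce to known signs. Each rotation is therefore a two-spin tensor on neighboring active wires. A rotation with no frozen output is a $u$, and one with a single frozen output is a $v$. The final rotation, with both outputs frozen, is $t$. The result is a planar ER-TN with $N-2$ isometries and one top tensor. The positions of all its tensors depend on the couplings.

**Proposition 1.** *The output is a Slater determinant and satisfies*

$$
N_{\rm T}\le\sum_Ir_I^2,\qquad \mathcal L\le\sum_I\tau_I(r_I),
\tag{3.4}
$$

*where the sums run over the tree and $\tau$ is evaluated in $|\Psi_{\rm gs}\rangle$. In particular, $N_{\rm T}+\Lambda\mathcal L\le W$.*

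*Proof.* A node with children $I_1,I_2$ starts with $m\le r_{I_1}+r_{I_2}$ active wires. It uses at most $m(m-1)/2\le r_{I_1}^2+r_{I_2}^2$ rotations. Summing over nodes gives the first bound.

For the second, we average one freezing step at node $I$ over its two outcomes.

- The term $-\ln p$ increases on average by the binary entropy of $\lambda$, which is at most $2f(\lambda)$.
- By Eq. (3.2), the other eigenvalues of $P_{I,I}$ are unchanged. Hence $\tau_I(r_I)$ decreases by exactly $f(\lambda)$.
- Every other unfinished node $I'$ contains $I$ or is disjoint from it. The block of $P$ on the side of $I'$ not containing $\varphi$ is unchanged on average. By concavity, $\tau_{I'}(r_{I'})$ does not increase on average.

The chosen outcome therefore does not increase $\Theta$. At the end, $N$ orthonormal modes have definite occupations. Their projectors commute and multiply to $|\Psi\rangle\langle\Psi|$, so $p=|\langle\Psi|\Psi_{\rm gs}\rangle|^2$. The final value of $\Theta$ is $2\mathcal L$, and its initial value is $2\sum_I\tau_I(r_I)$. ∎

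This bound is an analogue of the error estimate for hierarchical singular value decompositions [13]. It controls the logarithm of the overlap, so it remains useful when the total error is extensive.

We count a dense eigenvalue or singular value decomposition as $O(N^3)$ arithmetic operations. Steps 1 and 3 then cost $O(N^5)$ operations. Each additional value of $\Lambda$ tried in steps 1 and 2 costs $O(N^3)$.

## IV. Performance Analysis

### A. XY chain with arbitrary couplings

The central estimate concerns the optimum found in step 2.

**Proposition 2.** *For every Hamiltonian (2.1) and every $\Lambda\ge2$, the optimum satisfies $W\le C_0N\ln\Lambda$.*

Appendices A and B prove this by constructing one tree with this cost. The construction divides the chain into cells, each containing of order $\ln\Lambda$ levels below a running energy scale. Counting levels takes the place of the assumption, made in SDRG, that neighboring couplings are well separated.

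**Theorem 1.** *Let $0<\varepsilon\le1/2$. Run Table I with the first $\Lambda$ in the sequence $2,4,16,256,\dots$ for which $W\le\varepsilon N\Lambda$. The output is a planar $\chi=2$ ER-TN with*

$$
N_{\rm T}\le CN\ln(1/\varepsilon),\qquad
\Delta_{\rm F}\le\varepsilon,\qquad
E-E_{\rm gs}\le4\|h\|\varepsilon N .
\tag{4.1}
$$

*For each $L$, the error in the entanglement entropy of an arc of $L$ sites, averaged over its position, is at most $3L\varepsilon^{1/4}$ bits.*

*Proof.* Since $\ln\Lambda\le\sqrt\Lambda$, Proposition 2 shows that the stopping condition holds once $\Lambda\ge(C_0/\varepsilon)^2$. Taking $C_0\ge1$, the selected value therefore obeys $\Lambda\le(C_0/\varepsilon)^4$. Proposition 1 gives the tensor count and $\mathcal L\le\varepsilon N$, and $\Delta_{\rm F}\le\mathcal L/N$.

The two states have the same particle number. Decomposing with respect to $P$ and $1-P$, and using Eq. (2.3), we find

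$$
E-E_{\rm gs}=\operatorname{Tr}h(\tilde P-P)=\operatorname{Tr}|h|(\tilde P-P)^2\le4\|h\|\mathcal L .
$$

Each matrix entry belongs to at most $L$ of the $N$ diagonal blocks associated with arcs of length $L$. By Eq. (2.3) and the Hoffman–Wielandt inequality, the ordered eigenvalues of these blocks have mean squared error at most $4\varepsilon$. The binary entropy changes by at most $2|\lambda-\tilde\lambda|^{1/2}$ bits. Concavity gives the bound $2L(4\varepsilon)^{1/4}\le3L\varepsilon^{1/4}$. ∎

Taking $\varepsilon=\delta/(2N)$ gives total fidelity at least $1-\delta$ with $O(N\ln(N/\delta))$ tensors.

### B. Rainbow chains

We next show that Theorem 1 cannot hold without adapting the structure. The obstruction is the rainbow state, which consists of concentric maximally entangled pairs and is a limit of XY ground states [14].

**Theorem 2.** *Let $N$ be a multiple of four. Fix a planar structure with $\chi=2$ and at most four legs per tensor. Suppose that for every Hamiltonian (2.1), some choice of its tensors gives $\Delta_{\rm F}\le1/25$. Then*

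$$
N_{\rm T}\ge N(N-32)/512 .
\tag{4.2}
$$

The tensors here are arbitrary: they need not be isometric or Gaussian. At the same accuracy, Theorem 1 uses $O(N)$ tensors. The proof is in Appendix C.

### C. $S=1/2$ one-dimensional random XY chain

#### 1. Hamiltonian

We now take the benchmark of Ref. [6]: $N$ is even, $B_i=0$, and the $J_i$ are independent and uniform on $[0,1]$. The ground state is half filled, and we may set $\mu=0$. The variables $\ln(1/J_i)$ are exponentially distributed with mean one. By Chernoff's bound,

$$
\sum_i\ln(1/J_i)\le2N
\tag{4.3}
$$

holds with probability at least $1-(2/e)^N$.

#### 2. Results

Let $\bar J$ be the mean coupling of a sample. We have $\|h\|\le1$, and the better of the two dimer coverings gives $|E_{\rm gs}|\ge N\bar J/4$. Theorem 1 therefore yields, for every sample with positive couplings,

$$
\Delta_{\rm F}\le\varepsilon,\qquad \Delta\le16\varepsilon/\bar J .
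\tag{4.4}
$$

Both errors decay exponentially in the number of tensors per site, uniformly in $N$. This rate has the best possible form in the following sense.

**Theorem 3.** *There is an absolute $\varepsilon_0>0$ with the following property. Let $\varepsilon\le\varepsilon_0$, let $N\ge\varepsilon^{-2}$ be even, and let $B_i=0$ and $J_i\in(0,1]$ satisfy Eq. (4.3). Consider any planar $\chi=2$ network with at most four legs per tensor. If its state is a Slater determinant with $\Delta_{\rm F}\le\varepsilon$, then*

$$
N_{\rm T}\ge cN\ln(1/\varepsilon).
\tag{4.5}
$$

The structure may depend on the sample in any way, and only the represented state is required to be Gaussian. The uniform chain also satisfies the hypothesis. The proof is in Appendix C.

## V. Conclusion

We have given a structural search of ER-TNs that reaches any prescribed accuracy on every XY chain in polynomial time. It needs no initial structure, variational iteration, or stochastic sampling. It uses $O(N\ln(1/\varepsilon))$ tensors, whereas a fixed planar structure needs $\Omega(N^2)$ in the worst case. On the random XY chain, the count is optimal up to a constant among planar networks representing Slater determinants.

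The guarantee relies on the free-fermion form of Eq. (2.1). It does not cover interacting models such as the tetramer model, to which the local search of Ref. [6] also applies. Our constants are large, and we make no claim about performance at 8 or 16 sites with an equal number of tensors. We have not analyzed finite-precision arithmetic or bounded the network depth. Expectation values in the output are efficiently computable because the state is Gaussian.

Since the output contains only $u$, $v$, and $t$, it can serve as a certified initial network for local reconnection. It remains open whether non-Gaussian states or non-planar networks can beat Eq. (4.5).

## Appendix A: Two resolvent estimates

In Appendices A and B, $k\ge32$ is an integer and $K=2k+2$. We assume $J_1,\dots,J_{N-1}\ne0$. This suffices for Proposition 2, because $W$ is continuous in $P$ and $P$ is continuous at an invertible $h$.

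For an interval $D$, let $h_D$ be the open-chain matrix on $D$. Its eigenvalues are simple, and $\nu_D(\omega)$ denotes their number in $[-\omega,\omega]$. By interlacing, deleting a site changes such a count by at most one, and removing a bond changes it by at most two.

We also use $\|G(i\omega)\|\le1/\omega$. If a vector $y$ is supported outside a proper arc $D$, then $\psi=(G(i\omega)y)_D$ satisfies

$$
(h_D-i\omega)\psi\in\operatorname{span}\{e_{\rm first},e_{\rm last}\},
\tag{A1}
$$

where the two unit vectors sit at the ends of $D$. In particular, $G_{D,D^c}$ has rank at most two.

The first lemma shows that an interval with many low-lying levels screens the resolvent.

**Lemma 1.** *Let $D_1,D_2$ be disjoint intervals whose removal leaves two nonempty arcs $Z,Z'$. Suppose that $\nu_{D_a}(b_a)\ge k$ with $0<b_a\le\omega$ for $a=1,2$. Then*

$$
\|G_{Z',Z}(i\omega)\|_1\le24\,e^{2-k/16}\max(b_1,b_2)/\omega^2 .
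$$

*Proof.* First consider one interval $D$ of $n$ sites with $\nu_D(b)\ge k$, and put $g(z)=(h_D-z)^{-1}$. Its corner entry $g_{1n}(z)$ is a nonzero real constant times $e^{-F(z)}$, where $F(z)=\sum_j\log(z-E_j)$.

In the upper half-plane $\operatorname{Im}F'<0$, so $F$ is injective there by the Noshiro–Warschawski theorem [15]. Moreover,

$$
|F'(ib)|\ge\sum_j\frac{b}{E_j^2+b^2}\ge\frac{k}{2b}.
$$

By Koebe's quarter theorem [15], the image of $|z-ib|<b/2$ contains the disk of radius $k/16$ around $F(ib)$. We can therefore find $z_0$ in the former disk with

$$
F(z_0)=F(ib)-(k/16-2)+i\theta ,
$$

where $|\theta|\le\pi/2$ is chosen to make $g_{1n}(z_0)$ purely imaginary. Since $\operatorname{Im}g(z_0)$ is positive definite,

$$
e^{k/16-2}|g_{1n}(ib)|=|\operatorname{Im}g_{1n}(z_0)|
\le\sqrt{\operatorname{Im}g_{11}(z_0)\operatorname{Im}g_{nn}(z_0)} .
$$

For $\omega\ge b$, Harnack's inequality and the spectral representation give

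$$
\operatorname{Im}g_{jj}(z_0)\le3\operatorname{Im}g_{jj}(ib)\le3(\omega/b)\operatorname{Im}g_{jj}(i\omega).
$$

Keeping the factors of just two low-lying levels in $e^{-F}$ gives $|g_{1n}(i\omega)|\le(2b^2/\omega^2)|g_{1n}(ib)|$. Altogether,

$$
|g_{1n}(i\omega)|\le\kappa\sqrt{\operatorname{Im}g_{11}(i\omega)\operatorname{Im}g_{nn}(i\omega)},
\qquad \kappa=6e^{2-k/16}\,b/\omega .
\tag{A2}
$$

Now let $\kappa$ be the larger of its values for $D_1$ and $D_2$. Solve $(h-i\omega)\psi=y$ for a unit vector $y$ supported in $Z$. Eliminating $D_a$ produces a $2\times2$ self-energy on its neighboring sites $z_a\in Z$ and $z_a'\in Z'$. Let $\gamma_a,\gamma_a'\ge0$ be the imaginary parts of its diagonal entries. By Eq. (A2), its off-diagonal entry has modulus at most $\kappa\sqrt{\gamma_a\gamma_a'}$.

Put $A^2=\sum_a\gamma_a|\psi(z_a)|^2$ and $A'^2=\sum_a\gamma'_a|\psi(z'_a)|^2$. Pair the equations on $Z'$ and on $Z$ with $\psi$, and take imaginary parts. This gives

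$$
\omega\|\psi_{Z'}\|^2+A'^2\le\kappa AA',\qquad
A^2\le\kappa AA'+1/\omega .
$$

Hence $A'\le\kappa A$, $\omega\|\psi_{Z'}\|^2\le\kappa^2A^2$, and $(1-\kappa^2)A^2\le1/\omega$. For $\kappa\le1/2$, we obtain $\|G_{Z',Z}\|\le2\kappa/\omega$. For $\kappa>1/2$, this follows from $\|G\|\le1/\omega$. The block has rank at most two, which proves the lemma. ∎

The second lemma uses a rational Krylov space, a standard tool for rank-structured matrix functions [16].

**Lemma 2.** *Let $D$ be a proper interval such that $h_D$ has fewer than $K$ eigenvalues in $(-s,s)$, where $0<s\le\infty$. For each subinterval $D'\subseteq D$, there is a subspace $Y\subseteq\mathbb R^{D'}$ of dimension at most $7k$ whose orthogonal projector $\Pi_Y$ satisfies*

$$
\|(1-\Pi_Y)\,G_{D',D'^c}(i\omega)\|_1\le2^{1-k}/s\qquad(0<\omega<s).
$$

*Proof.* If $s=\infty$, then $|D'|<K$ and we take $Y=\mathbb R^{D'}$. Otherwise, write $H=h_{D'}$ and let $Q$ be its spectral projector onto $|E|\ge s$. By interlacing, $1-Q$ has rank at most $K+1$.

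Put $p(z)=z(z^2+s^2)^k$. Let $Y$ be spanned by the range of $1-Q$ and the vectors $p(H)^{-1}H^jQe$, where $0\le j\le2k$ and $e\in\{e_{\rm first},e_{\rm last}\}$. The inverse is taken on the range of $Q$. Then $\dim Y\le6k+5\le7k$.

The polynomial $q(z)=[p(z)-p(i\omega)]/(z-i\omega)$ has degree $2k$, and

$$
Q\psi=p(i\omega)\,p(H)^{-1}Q\psi+p(H)^{-1}q(H)\,Q(H-i\omega)\psi .
$$

If $\psi$ obeys Eq. (A1), the last term lies in the complex span of $Y$. The first term has norm at most $2^{-k}(\omega/s)\|\psi\|$. The bounds $\|G\|\le1/\omega$ and rank at most two finish the proof. ∎

## Appendix B: Construction of an inexpensive tree

We prove Proposition 2 with $k=\max(32,\lceil16\ln\Lambda\rceil)$.

### 1. Cells

We construct a hierarchy of intervals called *cells*. Each cell $D$ has a birth scale $b(D)$ and a splitting scale $s(D)$. The first cell is $[1,N]$, with $b=0$.

A cell with fewer than $K$ sites is *terminal* and has $s(D)=\infty$. For any other cell, $s(D)$ is the $K$th smallest absolute eigenvalue of $h_D$. Thus $\nu_D(s(D))\in\{K,K+1\}$.

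We split a nonterminal cell into its shortest initial segment $D_1$ with $\nu_{D_1}(s(D))=k$ and the remainder $D_2$. Both children are born at $s(D)$. Interlacing gives

$$
k\le\nu_{D_a}(b(D_a))\le k+5<K\qquad(a=1,2).
\tag{B1}
$$

In particular, $s(D_a)>b(D_a)$. The number $n$ of terminal cells is at most $N/k$ whenever a split occurs.

Every interval satisfies $w(I)\le|I|^2$. By induction, repeatedly halving an interval of $L$ sites gives a tree of cost at most $3L^2$. If $n<3$, then $N<2K$ and this already proves the proposition. We henceforth assume $n\ge3$.

### 2. A triangulated disk

Perform the splits in order of increasing scale. When there are three cells, join them into a triangle. Whenever a cell $D$ subsequently splits into $D_1,D_2$, let $L,R$ be its current left and right neighbors on the ring. Attach the three triangles

$$
(L,D,D_1),\qquad(D,D_1,D_2),\qquad(D,D_2,R).
$$

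This produces a triangulated disk $\Gamma$ whose vertices are cells. Its boundary cycle consists of the terminal cells in ring order. Each split adds five edges, whose endpoints are equal or adjacent to $D$ in $\Gamma$.

For every edge $DD'$, the union $D\cup D'$ is connected on the ring, and

$$
b(D)\le s(D'),\qquad b(D')\le s(D).
\tag{B2}
$$

Indeed, the two cells are either parent and child, or neighbors at some stage of the process.

**Lemma 3.** *Let $D_0,\dots,D_m$ be a path in $\Gamma$ between distinct terminal cells. Let $X$ be the arc from the left end of $D_0$ to the left end of $D_m$. Then*

$$
\tau_X\big(28k(m+1)\big)\le C(m+1)e^{-k/16}.
$$

*Proof.* For each $j$, the sets $D_j\cap X$ and $D_j\setminus X$ each consist of at most two intervals. Apply Lemma 2 to these intervals with $s=s(D_j)$. Let $Y\subseteq\mathbb R^X$ and $Y'\subseteq\mathbb R^{X^c}$ be the sums of the resulting subspaces. Each has dimension at most $14k(m+1)$. It suffices to bound the trace norm of $(1-\Pi_Y)P_{X,X^c}(1-\Pi_{Y'})$.

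For a given $\omega$, let $U$ be the union of the path cells with $s(D_j)>\omega$. Padding blocks with zeros, write

$$
G_{X,X^c}=G_{X\cap U,\,X^c}+G_{X\setminus U,\,X^c\cap U}+G_{X\setminus U,\,X^c\setminus U}.
\tag{B3}
$$

Cells are nested or disjoint, so $U$ is the disjoint union of the maximal such cells. Lemma 2 and $G=G^{\mathsf T}$ bound the first two terms, after projection, by

$$
\sum_{j:\,s(D_j)>\omega}2^{3-k}/s(D_j).
$$

The integral of this expression over $\omega$ is at most $2^{3-k}(m+1)$.

The third term vanishes unless both $X\setminus U$ and $X^c\setminus U$ are nonempty. In that case, $D_0$ and $D_m$ lie in different components of $U$, one at each end of $X$. Since consecutive path cells have connected union, some path cell must have splitting scale at most $\omega$.

Let $j$ be the first such index. Then $D_{j-1}$ lies in the component containing $D_0$, and Eq. (B2) gives $b(D_{j-1})\le\omega$. Starting from $D_m$ gives a second cell with the same property in the other component. These two cells separate $X\setminus U$ from $X^c\setminus U$. By Eq. (B1) and Lemma 1, the third term has trace norm at most

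$$
Ce^{-k/16}\sum_{j:\,b(D_j)\le\omega}b(D_j)/\omega^2 .
$$

Its integral is at most $C(m+1)e^{-k/16}$. Equation (2.2) now proves the lemma. ∎

The integration in this proof costs a constant per cell, however many decades of energy the cell spans. This is why no gap enters the result.

### 3. The tree and its cost

Let $\ell(D)$ be the number of generations from $D$ to its nearest terminal descendant. A cell with $\ell\ge j+1$ has two children with $\ell\ge j$. Hence at most $2n\,2^{-j}$ cells have $\ell\ge j$, and

$$
\sum_D(\ell(D)+1)^2\le Cn .
\tag{B4}
$$

A similar short-path argument appears in the theory of growing grammars [17].

Join each nonterminal vertex of $\Gamma$ to one neighbor that is a step closer, in graph distance, to the terminal cells. This gives a forest with exactly one terminal cell in each tree.

Contract the forest. The resulting plane multigraph has all its vertices on the boundary, and every inner face still has at most three sides. After deleting loops and merging parallel edges, it is a triangulation of the polygon of terminal cells.

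Each edge of this triangulation comes from an edge of $\Gamma$. If that edge was added when $D$ split, both endpoints are within distance $\ell(D)+1$ of the terminal cells. The two corresponding terminal cells are therefore joined by a path of length $m\le2\ell(D)+3$. For an edge of the initial triangle, the same holds with $D$ chosen as the endpoint of larger $\ell$. Each cell is used for at most seven edges.

Identify each terminal cell with the cut at its left end, and subdivide each terminal cell by repeated halving. We obtain a triangulation of the polygon of all $N$ cuts. For each side and chord, take the associated arc that does not contain site $N$. These intervals, together with $\{N\}$ and $[1,N]$, form a tree admissible in step 2 of Table I.

Since $\tau_X=\tau_{X^c}$ and $\Lambda e^{-k/16}\le1$, Lemma 3 bounds the cost of a chord by $Ck^2(m+1)^2$. The subdivisions of terminal cells cost at most $3K^2n$. With Eq. (B4),

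$$
W\le Ck^2\sum_D(\ell(D)+1)^2+3K^2n+1\le Ck^2n\le CkN .
$$

This proves Proposition 2. ∎

## Appendix C: Lower bounds

### 1. Counting tensors from distances

The wires of a planar network divide the disk into faces. The distance $d$ between two faces is the least number of wires crossed by a curve joining them. Each cut belongs to a boundary face. The Schmidt rank across the arc between cuts $x$ and $y$ is at most $2^{d(x,y)}$.

We use a discrete form of Besicovitch's area inequality [18].

**Lemma 4.** *Divide the boundary at four cuts into consecutive closed arcs $\alpha_1,\dots,\alpha_4$. Suppose $d(\alpha_1,\alpha_3)\ge\rho$ and $d(\alpha_2,\alpha_4)\ge\rho$, where $\rho\ge4$. Then at least $\rho(\rho-4)/8$ tensors have all their adjacent faces at distance less than $\rho/2$ from $\alpha_2$.*

*Proof.* Map each face $F$ to the point $(d(F,\alpha_2),d(F,\alpha_1))$. Extend this to a continuous map of the disk. Across a thin strip around each wire, interpolate linearly. Map a small disk around each tensor into the convex hull of the values of its adjacent faces.

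The first coordinate is zero on $\alpha_2$ and at least $\rho$ on $\alpha_4$. The second is zero on $\alpha_1$ and at least $\rho$ on $\alpha_3$. By the Poincaré–Miranda theorem, the image covers $[0,\rho]^2$.

Faces and wires have images of zero area. The faces around a tensor are within distance two of one another, so its image lies in a $2\times2$ square. Covering $(0,\rho/2-2)\times(0,\rho)$ therefore requires at least $\rho(\rho-4)/8$ tensors. All of these have the stated property. ∎

### 2. Proof of Theorem 2

We recall why a rainbow state centered at any cut is a limit of ground states [14]. Take an open chain of even length $n$ with positive hoppings, zero fields, and matrix $h_0$. Attach one site at each end with hopping $\eta$. The new sites acquire the effective hopping $-\eta^2(h_0^{-1})_{1n}\ne0$ and no effective field. As $\eta\to0$, the ground state tends to the old ground state times a maximally entangled pair. Iterating gives the rainbow state.

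Divide the ring into four equal arcs, and take cuts $x,y$ in opposite arcs. In the rainbow state centered at $x$, at least $N/4$ pairs cross the bipartition defined by $x$ and $y$. Its squared overlap with any state of the network is therefore at most $2^{d(x,y)-N/4}$. The hypothesis and passage to the limit imply

$$
(24/25)^{2N}\le2^{d(x,y)-N/4}.
$$

Since $2\log_2(25/24)<1/8$, we get $d(x,y)\ge N/8$. Lemma 4 with $\rho=N/8$ proves Eq. (4.2) for $N\ge32$. For smaller $N$, the bound is trivial. ∎

### 3. Proof of Theorem 3

Write $a_i=J_i/2$. Let $h^\circ$, $G^\circ$, and $P^\circ$ refer to the open chain obtained by removing the bond $(N,1)$. Both $h$ and $h^\circ$ have norm at most one.

*Removing the boundary bond.* We have $|\det h^\circ|=\prod_{i\ {\rm odd}}a_i^2$. By Eq. (4.3), its eigenvalues satisfy $\sum_j\ln(1/|E_j|)\le5N$. Thus at most $5\sqrt N$ of them have modulus below $e^{-\sqrt N}$, and $h$ has at most two more.

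Put $\omega_0=e^{-2\sqrt N}$ and

$$
F(E)=\frac2\pi\int_{\omega_0}^\infty\frac{E\,d\omega}{E^2+\omega^2}.
$$

Since $|\operatorname{sgn}E-F(E)|\le\min(1,\omega_0/|E|)$, both matrices satisfy $\|\operatorname{sgn}-F\|_2^2\le C\sqrt N$.

Also, $\|G-G^\circ\|_1\le\min(4/\omega,1/\omega^2)$. Hence $F(h)-F(h^\circ)$ has trace norm at most $C\sqrt N$ and operator norm at most two. It follows that $\|P-P^\circ\|_2^2\le C\sqrt N$. Using $N\ge\varepsilon^{-2}$, $\mathcal L\le2\varepsilon N$, and Eq. (2.3), we obtain

$$
\|\tilde P-P^\circ\|_2^2\le C\varepsilon N .
\tag{C1}
$$

*A determinant bound.* Take a window of $6q$ sites, with $2n$ sites to its left and $2n'$ to its right. Let $M$ be the $q\times q$ block of $P^\circ$ whose rows are the odd sites in the first third of the window and whose columns are the even sites in its last third. We claim that

$$
|\det M|\ge e^{-Cq^2}\Big(\prod_{i\in{\rm window}}a_i\Big)^{q}.
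\tag{C2}
$$

Define $p_l(\omega^2)=|\det(h^\circ_{[1,2l]}-i\omega)|$, and define $p'_l$ in the same way from the right end. Cramer's rule and Eq. (2.2) give, for $x=2l+1<y=N-2l'$,

$$
P^\circ_{xy}=\pm\frac{a_x\cdots a_{y-1}}{\pi}\int_0^\infty
\frac{p_l(\omega^2)\,p'_{l'}(\omega^2)}{p_{N/2}(\omega^2)}\,d\omega .
\tag{C3}
$$

The sign and the prefactor both factor into a row part and a column part.

The odd-site block of $(h^\circ)^2$ is an irreducible positive definite tridiagonal matrix $T$. The polynomial $p_l(s)$ is the $l$th leading principal minor of $s+T$. Hence the $p_l$ are the monic orthogonal polynomials of a positive measure with finite support on the negative axis.

Let $V$ denote the Vandermonde determinant. The Heine–Brézin–Hikami formula [19] states that

$$
\det[p_{n+i-1}(s_j)]_{i,j=1}^q
=V(s)\,\mathbb E\prod_{j=1}^q\prod_{l=1}^n(s_j-\xi_l).
$$

Here $\xi_1<\dots<\xi_n$ are distributed according to the product of the orthogonality measures, weighted by $V(\xi)^2$. This weight is log-supermodular, because $\partial_\xi\partial_{\xi'}\ln(\xi'-\xi)>0$ for $\xi<\xi'$.

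For $s_j>0$, each function $\prod_l(s_j-\xi_l)$ is positive and decreasing in $\xi$, and its mean is $p_n(s_j)$. The FKG inequality [20] says that such functions are positively correlated under a log-supermodular weight. Thus, for $0<s_1<\dots<s_q$,

$$
\det[p_{n+i-1}(s_j)]\ge V(s)\prod_jp_n(s_j).
$$

The same inequality holds for $p'$.

Apply Andréief's identity to Eq. (C3). The integrand is nonnegative, so we may restrict the integration range:

$$
|\det M|\ge\pi^{-q}\Big(\prod_{\rm window}a_i\Big)^q
\int_{1<\omega_1<\dots<\omega_q<2}V(\omega^2)^2
\prod_j\frac{p_n\,p'_{n'}}{p_{N/2}}(\omega_j^2)\,d\omega_j .
$$

By Jacobi's complementary-minor identity, each ratio is the modulus of the determinant of $G^\circ(i\omega_j)$ restricted to the window. Since $\operatorname{Im}G^\circ(i\omega)\ge2/5$ for $1\le\omega\le2$, each ratio is at least $(2/5)^{6q}$.

Finally, restrict $\omega_j-1$ to $[(j-1)/q,\,(j-\tfrac12)/q]$. Then $|\omega_i^2-\omega_j^2|\ge|i-j|/q$. Using $q!\ge(q/e)^q$, the integral of $V^2$ is at least $e^{-Cq^2}$. This proves Eq. (C2).

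*Counting.* Let $q$ be even. Divide the chain, apart from a remainder, into blocks of four consecutive segments $S_1,\dots,S_4$, each of $2q$ sites. By Eqs. (4.3) and (C1) and Markov's inequality, at least half of the blocks satisfy

$$
\sum_{\rm block}\ln(1/a_i)\le Cq,\qquad
\|(\tilde P-P^\circ)_{\rm block}\|_2^2\le C\varepsilon q .
$$

In such a block, Eq. (C2) gives $|\det M|\ge e^{-C_1q^2}$ for both windows $S_1S_2S_3$ and $S_2S_3S_4$. All singular values of $M$ are at most one, so at least $q/2$ of them are at least $e^{-2C_1q}$.

Choose the largest even $q\le\ln(1/\varepsilon)/(8C_1)$. For sufficiently small $\varepsilon$, we have $\sqrt{C\varepsilon q}<e^{-2C_1q}$. Therefore $\tilde P_{S_1,S_3}$ and $\tilde P_{S_2,S_4}$ both have rank at least $\rho=q/2$.

Let $\alpha_1,\alpha_2,\alpha_3$ be the closed boundary arcs along $S_1,S_2,S_3$, and let $\alpha_4$ be the rest of the boundary. A pair of cuts in $\alpha_1$ and $\alpha_3$ separates $S_2$ from $S_4$. A pair in $\alpha_2$ and $\alpha_4$ separates $S_1$ from $S_3$.

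The Schmidt rank of a Slater determinant across an arc $X$ is $2^{\operatorname{rank}\tilde P_{X,X^c}}$. Hence both distances in Lemma 4 are at least $\rho$, and the block accounts for at least $\rho(\rho-4)/8$ tensors.

These sets of tensors are disjoint for different blocks. Indeed, the arc $\alpha_2$ of one block lies in the arc $\alpha_4$ of every other block, so the arcs $\alpha_2$ are at mutual distance at least $\rho$. Summing over at least $cN/q$ blocks gives $N_{\rm T}\ge cNq$, which is Eq. (4.5). ∎
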